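# Two agents per edge: a short proof that egalitarian Stable Roommates is hard with lists of length three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cseh, Irving and Manlove proved that finding an egalitarian stable roommates matching is NP-hard even when preference lists have length at most three. We give a short proof that uses only the definition of stability and the NP-completeness of Independent Set. From a graph with $n$ vertices and $m$ edges we build an instance with $2(n+m)$ agents. Its stable matchings correspond to the independent sets $S$ of the graph and have cost $4(n+m)-|S|$. A variant of the construction reproves their hardness theorem for lists with ties. We also replace their three approximation proofs by one short argument with a better ratio.

## 1. Introduction

In a *roommates instance*, each agent ranks some of the other agents, and $x$ lists $y$ if and only if $y$ lists $x$. Such a pair $xy$ is *acceptable*. Lists are strictly ordered unless we say otherwise.

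A *matching* $M$ is a set of disjoint acceptable pairs. An acceptable pair outside $M$ *blocks* $M$ if each of its members is unmatched or strictly prefers the other to its partner. A matching is *stable* if no pair blocks it, and an instance is *solvable* if it has a stable matching.

Let $\operatorname{rk}_x(y)$ be the position of $y$ in the list of $x$, counting from 1. The *cost* of $M$ is

$$c(M)=\sum_{xy\in M}\bigl(\operatorname{rk}_x(y)+\operatorname{rk}_y(x)\bigr).$$

A stable matching of minimum cost is *egalitarian*. Our main purpose is to give a simpler proof of the following theorem.

**Theorem 1** (Cseh, Irving and Manlove [4, Theorem 1]). *Given a solvable roommates instance with lists of length at most 3 and an integer $K$, it is NP-complete to decide whether some stable matching has cost at most $K$.*

### Previous work

Feder [5] proved NP-hardness for unbounded lists and gave a 2-approximation [5, 6]. We know two earlier proofs of Theorem 1. Both reduce from Vertex Cover in cubic graphs.

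- The original proof [4] uses a 12-agent gadget for each vertex and a 4-agent gadget for each edge.
- Simola and Manlove [12, Section 3.3] dispense with the edge gadgets. They use an 18-agent gadget for each vertex, consisting of an 8-cycle and five dummy pairs.

Both proofs invoke the theorem that all stable matchings match the same agents [8, Theorem 4.5.2]. They then determine the perfect matchings of the instance. In particular, they must exclude pairs that join different gadgets, which [12] does by a parity case analysis.

The paper [4] has two other principal results. First, deciding solvability is NP-complete for lists of length at most 3 with ties. (Ronn [11] had proved this for unbounded lists.) The proof uses a 20-agent clause gadget and a bounded-occurrence form of 3-SAT [1]. Second, for lists of length at most $d\in\{3,4,5\}$, the egalitarian cost can be approximated within $(2d+3)/7$. This is proved by a separate case analysis for each $d$.

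### What is new

Section 2 proves Theorem 1 with a different reduction. Each vertex becomes an alternating cycle, and the cycles of adjacent vertices *share agents*. The independence constraint then says only that no agent has two partners. No analysis of perfect matchings is needed.

| | [4] | [12] | This paper |
|---|---|---|---|
| Degree restriction on the source graph | cubic | cubic | no upper bound |
| Agents, for a cubic graph on $n$ vertices | $18n$ | $18n$ | $5n$ |
| Dummy agents among them | $4n$ | $10n$ | none |
| Stable matching theory used | [8, Thm 4.5.2] | [8, Thm 4.5.2] | none |

The remaining sections are not needed for Theorem 1. Section 3 adapts the construction to prove the theorem on ties directly from 3-SAT. Section 4 proves the approximation ratio $2-3/(d+1)$ for every $d\ge2$. For $d=3,4,5$ this gives $5/4,\ 7/5,\ 3/2$ in place of $9/7,\ 11/7,\ 13/7$.

The idea of using two agents per edge and one cyclic exchange per vertex comes from Irving and Leather's realisation of posets by stable marriage instances [9]. Cheng and Rosenbaum [3] give a version of it with short lists. Chebolu, Goldberg and Martin [2] use a related encoding of independent sets to study the counting of stable roommate matchings. Our contribution is a version with lists of length three in which each exchange lowers the egalitarian cost by exactly one, together with a direct verification.

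## 2. Proof of Theorem 1

The problem is in NP, since the stability and cost of a matching are easy to check. We reduce from Independent Set [10]: given a simple graph $G$ and an integer $k$, does $G$ have an independent set of size at least $k$?

Adding a vertex adjacent to all others does not change the independence number of a nonempty graph. So we may assume that $G$ has vertices $1,\dots,n$ with $n\ge 2$, none of them isolated. Let $m$ be the number of edges.

### The construction

For each vertex $v$, create two agents $p_v$ and $q_v$. For each edge $vw$, create two *edge agents* $(v,w)$ and $(w,v)$. Call these $n+m$ pairs *links*. Every agent is in exactly one link.

For each vertex $v$, with neighbours $w_1,\dots,w_s$ in any order, draw the path

$$P_v:\quad p_v\to(w_1,v)\;-\;(v,w_1)\to(w_2,v)\;-\;(v,w_2)\to\cdots\to(w_s,v)\;-\;(v,w_s)\to q_v .$$

The dashes are links. We call each pair $x\to y$ an *arrow*, with *tail* $x$ and *head* $y$, and we write $y=\operatorname{out}(x)$ and $x=\operatorname{in}(y)$. This is unambiguous: the agent $(v,w)$ occurs once as a tail, on $P_v$, and once as a head, on $P_w$.

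The link $q_vp_v$ closes $P_v$ into a cycle $C_v$ on which arrows and links alternate. Two distinct cycles $C_v$ and $C_w$ share an agent if and only if $vw$ is an edge of $G$.

The preference lists are as follows, with subscripts taken modulo $n$.

| Agent | First | Second | Third |
|---|---|---|---|
| $x=(v,w)$ | $\operatorname{out}(x)$ | $(w,v)$ | $\operatorname{in}(x)$ |
| $p_v$ | $\operatorname{out}(p_v)$ | $q_{v+1}$ | $q_v$ |
| $q_v$ | $p_v$ | $\operatorname{in}(q_v)$ | $p_{v-1}$ |

Each list has three distinct entries. For $x=(v,w)$, this is because $\operatorname{out}(x)$ is $q_v$ or some $(w',v)$ with $w'\ne w$, while $\operatorname{in}(x)$ is $p_w$ or some $(w,v')$ with $v'\ne v$.

The acceptable pairs are the links, the arrows and the *spare pairs* $p_vq_{v+1}$. The spare pairs serve only to push $q_v$ into third place on the list of $p_v$.

Let $S$ be an independent set. Start from the matching consisting of all links, and on each cycle $C_v$ with $v\in S$, replace the links by the arrows. These cycles are disjoint, so the result is a perfect matching. Call it $M_S$.

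**Lemma 2.** *The stable matchings are exactly the matchings $M_S$ with $S$ independent.*

*Proof.* We first check that no pair blocks $M_S$.

- A spare pair does not block, since every $q_v$ has its first or second choice.
- An arrow does not block, since its head has a partner at least as good as its tail.
- A link outside $M_S$ does not block. It lies on some $C_v$ with $v\in S$, so one of its agents is the tail of an arrow in $M_S$ and has its first choice.

Conversely, let $M$ be stable. Each $q_v$ has its first or second choice, since otherwise it blocks with $\operatorname{in}(q_v)$, who ranks it first. Hence $M$ contains no spare pair. Next we claim:

$$\text{If an arrow of } C_v \text{ is in } M\text{, then so is the next arrow of } C_v. \tag{$*$}$$

Indeed, let $x\to y\;-\;z\to z'$ be consecutive on $C_v$, with $xy\in M$. The agent $y$ prefers $z$ to $x$. By stability, $z$ has a partner it prefers to $y$. As no spare pair is used, that partner is $z'$. This proves $(*)$.

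So $M$ contains either all or none of the arrows of each cycle. Let $S$ be the set of vertices $v$ for which it contains all arrows of $C_v$. If $v,w\in S$ were adjacent, then $(v,w)$ would be matched to both its first and its third choice. Thus $S$ is independent.

Finally, take a link that lies on no $C_v$ with $v\in S$. Neither of its agents is matched by an arrow or a spare pair. They are therefore matched to each other, since otherwise both are unmatched and they block. Hence $M=M_S$. ∎

### The cost

Every link costs 4, as $2+2$ or $3+1$. Every arrow costs $1+3=4$, except that an arrow into an agent $q_v$ costs $1+2=3$. The matching $M_S$ has $n+m$ pairs, and exactly $|S|$ of them are arrows of this last kind. Therefore

$$c(M_S)=4(n+m)-|S|.$$

The instance is built in polynomial time, and it is solvable because $M_\emptyset$ is stable. By Lemma 2, it has a stable matching of cost at most $K=4(n+m)-k$ if and only if $G$ has an independent set of size at least $k$. This proves Theorem 1. ∎

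## 3. Lists with ties

Changing only the two ends of the paths $P_v$ gives the second hardness theorem of [4], including its restriction on the form of the ties.

**Theorem 3** ([4]). *Deciding whether a roommates instance with ties is solvable is NP-complete, even if every list is either a strict list of length at most 3 or a single tie of length 2.*

*Proof.* Membership in NP is clear. We reduce from 3-SAT with exactly three literals per clause. As in the standard reduction [10], let $G$ have one vertex for each occurrence of a literal, and join complementary occurrences. The formula is satisfiable if and only if some independent set of $G$ meets every clause.

Build the paths $P_v$ as in Section 2. For an isolated vertex, the path is just $p_v\to q_v$. Edge agents keep their lists, and "link" now refers only to pairs of edge agents. Add an agent $r_v$ for each vertex $v$, and fix a cyclic order on each clause. If $v$ is followed by $v'$ and then $v''$ in its clause, the remaining lists are

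$$p_v:\ \operatorname{out}(p_v),\ p_{v'},\ p_{v''};\qquad\quad q_v:\ \operatorname{in}(q_v)\text{ and } r_v\text{, tied};\qquad\quad r_v:\ q_v .$$

The three $p$-agents of a clause form the familiar unsolvable triangle of Gale and Shapley [7].

Suppose the formula is satisfiable. Choose an independent set $S$ with exactly one vertex in each clause. Let $M$ consist of

- the arrows of the paths $P_v$ with $v\in S$, and all links outside these paths;
- the pairs $p_{v'}p_{v''}$ for $v\in S$;
- the pairs $q_vr_v$ for $v\notin S$.

This is a matching, and only $r$-agents are unmatched. No $q_v$ is in a blocking pair, since it is matched and indifferent. An arrow into an edge agent does not block, since its head is matched and ranks its tail last. Any other acceptable pair outside $M$ is a link or a pair of $p$-agents, and it contains an agent who has its first choice. So $M$ is stable.

Conversely, let $M$ be stable, and let $S$ be the set of vertices $v$ such that $p_v$ has its first choice. If $S$ missed a clause, the three $p$-agents of that clause could be matched only among themselves. One would be unmatched and would block with the one who ranks it second. So $S$ meets every clause.

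For $v\in S$, the first arrow of $P_v$ is in $M$. The argument for $(*)$ applies at each link of $P_v$, since the lists of edge agents are unchanged. So all arrows of $P_v$ are in $M$. As before, adjacent $v,w\in S$ would give $(v,w)$ two partners. Thus $S$ is independent and the formula is satisfiable. ∎

For completeness we deduce the inapproximability result of [4], using the same amplification as that paper.

**Corollary 4** ([4]). *Let $0<\varepsilon<1$. For instances with $N$ agents, ties, and lists of length at most 3, the minimum number of blocking pairs cannot be approximated within $N^{1-\varepsilon}$ in polynomial time unless P = NP. This holds even for unsolvable instances.*

*Proof.* Suppose the instance above has $a$ agents. Put $t=\lceil1/\varepsilon\rceil$ and $b=(2a)^t$. Take $b$ disjoint copies of the instance and one separate triangle with cyclic preferences. The minimum number of blocking pairs is 1 if the formula is satisfiable, and at least $b+1$ otherwise. Since $N=ab+3\le(2a)^{t+1}$ and $(t+1)(1-\varepsilon)\le t$, we have $N^{1-\varepsilon}\le b$. Such an approximation would therefore decide satisfiability. ∎

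## 4. One approximation argument for all list lengths

We return to strict lists. We use two published results, both of which are also used in the approximation proofs of [4].

**(A)** All stable matchings of an instance match the same agents [8, Theorem 4.5.2].

**(B)** Suppose that, in a solvable instance, each agent $x$ has nonnegative rational weights $g_x(y)$ that are nondecreasing down its list. Put $g(M)=\sum_{xy\in M}(g_x(y)+g_y(x))$. Then one can find in polynomial time a stable matching whose weight is at most twice the minimum weight of a stable matching.

Statement (B) is the monotone case of the theorem of Teo and Sethuraman [13], in the form used in [4, Section 2]. See also Feder [5, 6].

**Theorem 5.** *Let $d\ge2$. For solvable instances with lists of length at most $d$, one can find in polynomial time a stable matching whose cost is at most $2-\frac{3}{d+1}$ times the minimum.*

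As in [4], we apply (B) to auxiliary weights. The weights in [4] record only whether a pair costs exactly 3. Ours record by how much its cost exceeds 3, and this removes the case analysis.

*Proof.* Define

$$g_x(y)=\begin{cases}0&\text{if }\operatorname{rk}_x(y)=1,\\ \operatorname{rk}_x(y)-2&\text{if }\operatorname{rk}_x(y)\ge2\text{ and }\operatorname{rk}_y(x)=1,\\ \operatorname{rk}_x(y)-\tfrac32&\text{otherwise.}\end{cases}$$

These weights are nonnegative and nondecreasing down each list. A pair of mutual first choices has cost 2 and weight 0. Every other pair has weight equal to its cost minus 3.

Let $t$ be the number of pairs of mutual first choices. Every stable matching contains all of them. By (A), every stable matching has the same number $h$ of other pairs. So every stable matching $M$ satisfies

$$g(M)=c(M)-3h-2t.$$

Let $M$ be the matching given by (B), let $M^*$ be egalitarian, and put $\Delta=c(M)-c(M^*)$. Then

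$$\Delta=g(M)-g(M^*)\le g(M^*)\le c(M^*)-3h. \tag{1}$$

Now take a pair $xy\in M^*\setminus M$. There are at most $h$ such pairs. By (A), both $x$ and $y$ are matched in $M$. Since $xy$ does not block $M$, one of them has a partner in $M$ who is better by at least one rank. The other has a partner who is worse by at most $d-1$ ranks. As $M$ and $M^*$ match the same agents, summing gives

$$\Delta\le(d-2)h. \tag{2}$$

Adding $d-2$ times (1) to 3 times (2) gives $(d+1)\Delta\le(d-2)\,c(M^*)$. Hence

$$c(M)\le\Bigl(2-\frac3{d+1}\Bigr)c(M^*).\qquad∎$$
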